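# Exact scaling dimensions for measurement-altered Ising criticality at arbitrary measurement strength

Claude

*Autonomous unpublished manuscript*

## Abstract

Measuring the transverse spins of a critical Ising chain can shift the scaling dimension of its order parameter. The shift is known exactly for uniform measurements that map to free fermions. For measurements mediated by entangled ancillas, it is known only to leading order and up to a fitted coefficient. We determine it for every short-ranged transverse measurement of finite strength. Let $f_j$ be the factor by which the probability of the observed outcome would change if the transverse spin at site $j$ were flipped beforehand. We prove that the logarithm of the order-parameter correlator is an explicit quadratic form in the numbers $2-f_j$, with an error bounded uniformly in separation, system size and outcome. Uniform outcomes have scaling dimension $\Delta_\sigma=(2-f)^2/8$, which always lies in $[0,1/2)$ and depends continuously on the measurement. The result solves the scaling-dimension problem of Murciano *et al.* to all orders for their transverse gates with paramagnetic ancillas. It also covers strong non-Gaussian measurements and outcomes with no spatial symmetry.

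## I. Introduction

A single round of local measurements can change the long-distance correlations of a quantum critical state [1]. The transverse-field Ising chain is the basic example [2–4]. Measuring its transverse spins inserts a marginal defect line into the Euclidean path integral, and a post-selected outcome moves the order-parameter dimension away from $1/8$.

Exact values for this dimension have relied on free fermions and translation symmetry. A uniform on-site measurement gives the defect solved by Bariev and by McCoy and Perk [5,6], whose conformal theory is due to Oshikawa and Affleck [7]. Longer-ranged Gaussian deformations can also be treated [8]. Randomly placed measurements have been studied with replicas and numerics [3]. Recent work on Born averages has concentrated on measurements that are relevant perturbations [9–11].

Murciano *et al.* [2] considered a richer protocol in which the ancillas form an entangled chain. The measurement operator is then interacting. They obtained the exponent to second order in the gate angle, with one constant fitted to simulations. For non-uniform outcomes they used a continuum formula of Naón and Trobo [12]. We know of no exact exponent for an interacting measurement, and no controlled formula for a general outcome.

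In this paper we supply both, with no small parameter. Our findings are as follows.

*(i)* One formula, Eq. (7), gives the correlator up to bounded factors for every short-ranged transverse measurement of finite strength. Its only input is the response of the outcome probability to a single spin flip.

*(ii)* Uniform outcomes have $\Delta_\sigma=(2-f)^2/8$ with $0<f\le2$. Interactions cannot make the exponent jump or reach $1/2$.

*(iii)* The fitted constant of Ref. [2] follows analytically. A two-site coupling discarded there contributes at leading order.

*(iv)* Measurements made entirely outside the interval between two spins change the exponent of their correlator. The inhomogeneous formula used in Ref. [2] misses this effect.

Section II defines the problem and states the result. Sections III and IV prove it, with two estimates deferred to Appendices A and B. Sections V and VI apply it to entangled ancillas, and Sec. VII discusses what remains open.

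## II. Setup and protocol

### A. Ising criticality in the transverse basis

Let $\langle\cdot\rangle$ denote the ground state of $H=-\sum_j(Z_jZ_{j+1}+X_j)$ on the infinite line, obtained as a limit of rings. Write $X_S=\prod_{j\in S}X_j$. Define Majorana operators $\gamma_{2j}=(\prod_{k<j}X_k)Z_j$ and $\gamma_{2j+1}=(\prod_{k<j}X_k)Y_j$, so that $X_j=i\gamma_{2j}\gamma_{2j+1}$.

For $e$ even and $o$ odd, $\langle i\gamma_e\gamma_o\rangle=2/[\pi(o-e)]$. Distinct Majoranas of equal parity are uncorrelated [13]. Wick's theorem and Cauchy's determinant give

$$
\Big\langle\prod_m i\gamma_{e_m}\gamma_{o_m}\Big\rangle=\prod_m\frac{2}{\pi(o_m-e_m)}\prod_{l<m}\frac{(o_l-o_m)(e_l-e_m)}{(o_l-e_m)(e_l-o_m)}. \tag{1}
$$

Set

$$
K_d=-\tfrac12\ln\Big(1-\frac1{4d^2}\Big)=\frac1{8d^2}+O(d^{-4}). \tag{2}
$$

Wallis' product gives $\sum_{d\ne0}K_d=\ln(\pi/2)$, so Eq. (1) implies

$$
\langle X_S\rangle=\exp\Big(-\sum_{j\in S,\,k\notin S}K_{j-k}\Big). \tag{3}
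$$

Rajabpour [14] recognized the probabilistic meaning of this identity. Place on each pair $\{j,k\}$ an independent Poisson number of *edges*, with mean $K_{j-k}/2$. Set $x_j=-1$ if an odd number of edges end at $j$, and $x_j=+1$ otherwise. The moments of $x$ are those of Eq. (3), so $x$ has the Born distribution of the $X$ basis. We write $\mathbb E$ for this average.

### B. Protocol

On a finite interval $\Lambda$ of any length, apply gates that couple each $X_j$ to an ancilla, and then measure the ancillas. An outcome $s$ acts on the chain through a Kraus operator that is diagonal in the $X$ basis:

$$
M(x)=e^{\Phi(x)/2+i\omega(x)},\qquad W=|M|^2=e^\Phi,\qquad p_s=\mathbb E\,W. \tag{4}
$$

Post-measurement expectation values are $\langle\cdot\rangle_s=\langle M^\dagger\cdot M\rangle/p_s$.

Let $F_j$ be the operator on functions that flips $x_j$, and let $\partial_j=F_j-1$. We call $M$ *admissible* if, for all $x$ and all $j\ne k$,

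$$
|\partial_j\Phi|\le B,\qquad|\partial_j\partial_k\Phi|\le Be^{-\mu|j-k|},\qquad|\partial_j\omega|\le\pi/6. \tag{5}
$$

The strength $B$ and the range $1/\mu$ are arbitrary finite numbers. The last condition keeps the unitary $e^{i\omega}$ from rotating $Z_j$ too far. If it fails, our results hold once that unitary is undone.

Throughout, $C$ and the constants implicit in $O(\cdot)$ depend only on $B$ and $\mu$. The symbol $\asymp$ means equality up to such factors.

### C. Statement of the result

Define

$$
R_j(x)=\frac{F_jW}{W},\qquad f_j=\mathbb E_WR_j=\frac{\langle Z_jWZ_j\rangle}{\langle W\rangle}, \tag{6}
$$

where $\mathbb E_Wg=\mathbb E[Wg]/\mathbb EW$. Thus $f_j$ is the probability of $s$ when $Z_j$ is applied before the protocol, divided by its probability without that flip.

**Theorem.** *Let $M$ be admissible, let $a<b$, and let $I=\{a+1,\dots,b-1\}$. Then $\langle Z_aZ_b\rangle_s>0$ and*

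$$
\boxed{\;\ln\langle Z_aZ_b\rangle_s=-\frac18\sum_{j\in I,\;k\notin I}\frac{(2-f_j)(2-f_k)}{(j-k)^2}+O(1).\;} \tag{7}
$$

*The error is bounded by a constant depending only on $B$ and $\mu$.*

Without measurement $f_j=1$, and Eq. (7) gives the usual decay $|a-b|^{-1/4}$. Table I lists protocols that satisfy the hypothesis.

**Table I.** Protocols covered by the theorem. Cases I and III are labelled as in Ref. [2].

| Ancilla and gate | Strength | Outcomes |
|---|---|---|
| Product ancilla, $M\propto\prod_j(1+t_jx_j)^{1/2}$ | any $\sup_j\lvert t_j\rvert<1$ | all |
| Paramagnet, controlled flip, $\tilde Z$ basis | no small parameter | all |
| Paramagnet, case I, $\tilde Z$ basis | small angle, all orders | all |
| Paramagnet, case III, $\tilde X$ basis | small angle, all orders | uniform; symmetry-resolved ratio |

## III. Spin-flip formalism

### A. An exact identity

Put $r=b-a$ and $d_j=1+\min(|j-a|,|j-b|)$. Let $\sum'$ run over pairs $j\in I$, $k\notin I$, and define

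$$
Q(y)={\sum}'K_{j-k}(2-y_j)(2-y_k).
$$

By Eq. (2), the theorem is equivalent to $\langle Z_aZ_b\rangle_s\asymp e^{-Q(f)}$. Self-duality equates $\langle Z_aZ_b\rangle$ with Eq. (3) for an interval of $r$ sites. Hence $\langle Z_aZ_b\rangle\asymp e^{-Q(1)}$, where $Q(1)=\frac14\ln r+O(1)$.

In the $X$ basis, the ground state and the operator $Z_aZ_b$ both have nonnegative entries. Therefore

$$
\nu(g)=\langle Z_aZ_b\,g(X)\rangle/\langle Z_aZ_b\rangle
$$

is an average over a probability distribution.

We can compute its moments exactly. Since $Z_aZ_b=i\gamma_{2a+1}\gamma_{2b}X_I$, Eq. (1) applies with one extra pair $(e,o)=(2b,2a+1)$. Its cross ratio with the pair $(2j,2j+1)$ is

$$
\chi_j=\Big[1+\frac{2r-1}{4(j-a)(j-b)}\Big]^{-1}.
$$

This lies in $(1,4]$ for $j\in I$ and in $(0,1)$ for $j\notin[a,b]$. Put $\alpha_j=\frac12|\ln\chi_j|$ and $\alpha_a=\alpha_b=0$. For $a,b\notin S$ and $x_S=\prod_{j\in S}x_j$, we obtain

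$$
\nu(x_S)=\frac{\langle X_{S\triangle I}\rangle}{\langle X_I\rangle}\prod_{j\in S}e^{-2\alpha_j}. \tag{8}
$$

Let $\eta_j=-1$ on $S$ and $\eta_j=+1$ elsewhere, so that $F_jx_S=\eta_jx_S$. Equation (3) reads $\ln\langle X_S\rangle=\frac12\sum_{j<k}K_{j-k}(\eta_j\eta_k-1)$. Passing from $S$ to $S\triangle I$ reverses the sign of $\eta_j\eta_k$ exactly on the pairs in $\sum'$. Equation (8) becomes

$$
\nu(x_S)\,e^{\sum'K_{j-k}(\eta_j\eta_k-1)}=\langle X_S\rangle\,e^{\sum_j\alpha_j(\eta_j-1)}.
$$

By linearity, every function $g$ of finitely many spins other than $x_a,x_b$ obeys

$$
\nu\big(e^{L_1}g\big)=\mathbb E\big[e^{L_2}g\big], \tag{9}
$$

where

$$
L_1={\sum}'K_{j-k}(F_jF_k-1),\qquad L_2=\sum_j\alpha_j(F_j-1).
$$

Both operators generate random spin flips with nonnegative rates, so their exponentials preserve positivity. This property will replace perturbation theory.

Let $\varphi_j$ be the total rate at which $L_1$ flips site $j$. Expanding the definitions gives, for $j\ne a,b$,

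$$
\alpha_j=\frac{r}{4|j-a||j-b|}+O(d_j^{-2})=2\varphi_j+O(d_j^{-2}). \tag{10}
$$

In particular $\alpha_j,\varphi_j\le C/d_j$ for all $j$.

### B. Action of dilute flips

Equation (5) implies

$$
e^{-B}\le R_j\le e^B,\qquad|\partial_kR_j|\le Ce^{-\mu|j-k|},\qquad\frac{F_jF_kW}{W}=R_jR_k+O(e^{-\mu|j-k|}). \tag{11}
$$

Consider a generator $L=\sum_e\lambda_e(F_e-1)$ with summable nonnegative rates. Each $e$ is a site or a pair of sites, and $F_e$ flips the sites in $e$. Put $R_e=\prod_{j\in e}R_j$ and $\Psi_L=\sum_e\lambda_e(R_e-1)$.

Suppose $\Theta$ is a real function with $|\partial_j\Theta|+|\partial_j\Psi_L|\le\epsilon_j\le C$. We claim that, at every $x$,

$$
e^{L}\big(We^{\Theta}\big)=We^{\Theta+\Psi_L+O(\kappa)},\qquad\kappa=\sum_e\lambda_e\sum_{j\in e}\epsilon_j+\sum_{e=\{j,k\}}\lambda_ee^{-\mu|j-k|}. \tag{12}
$$

To prove this, set $g_t=We^{\Theta+(1-t)\Psi_L}$ for $0\le t\le1$. By Eq. (11),

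$$
\frac{\dot g_t+Lg_t}{g_t}=\sum_e\lambda_e\Big(\frac{F_eg_t}{g_t}-R_e\Big)=O(\kappa).
$$

Since $e^{tL}$ preserves positivity, $|\frac{d}{dt}e^{tL}g_t|\le C\kappa\,e^{tL}g_t$. Integrating from $0$ to $1$ gives Eq. (12).

### C. Reduction to a classical average

The quantity $\langle M^\dagger Z_aZ_bM\rangle=\langle Z_aZ_b\rangle\,\nu(M\,F_aF_bM^*)$ is real. The phase of $M\,F_aF_bM^*$ is at most $\pi/3$ in magnitude, and its modulus is comparable to $W$. Positivity of $\nu$ then gives

$$
\langle Z_aZ_b\rangle_s\asymp e^{-Q(1)}\,\nu(W)/\mathbb EW. \tag{13}
$$

Suppose first that $W$ does not depend on $x_a$ or $x_b$. Apply Eq. (12) to both $L_1$ and $L_2$, with $\Theta=-\Psi_{L_1}$. Equations (10) and (11) allow $\epsilon_j=C/d_j$. In both cases $\kappa\le C\sum_jd_j^{-2}+C=O(1)$. Equation (9) with $g=We^\Theta$ therefore yields

$$
\nu(W)\asymp\mathbb E\big[We^{\Psi_{L_2}-\Psi_{L_1}}\big].
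$$

By Eq. (10), up to $O(1)$ the exponent is

$$
{\sum}'K_{j-k}\big[2(R_j+R_k-2)-(R_jR_k-1)\big]=Q(1)-Q(R).
$$

For general $W$, freeze $x_a=x_b=+1$ in its argument. This changes $W$ by a bounded factor and $R_j$ by $O(e^{-\mu d_j})$, so it changes $Q(R)$ by $O(1)$. In all cases, then,

$$
\langle Z_aZ_b\rangle_s\asymp\mathbb E_W\,e^{-Q(R)}. \tag{14}
$$

## IV. Properties of the flip ratios $R_j$

It remains to replace $R_j$ by its mean in Eq. (14). This step needs care. The distribution $\mathbb E_W$ combines inverse-square interactions with arbitrarily strong short-range ones, and such systems can have coexisting phases even in one dimension.

### A. A universal bound and clustering

Regard $\mathbb E_W$ as a distribution over the edges of Sec. II A. Two facts exclude coexistence.

**Block bound (Appendix A).** Fix $\delta>0$, and let $A$ be an interval of $\ell\ge\ell_0(B,\mu,\delta)$ sites. Conditionally on all edges not contained in $A$,

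$$
\Pr\Big[\ell^{-1}\sum_{j\in A}R_j>2+\delta\Big]\le\delta. \tag{15}
$$

The threshold $2$ does not depend on the measurement strength.

**Clustering (Appendix B).** There is a summable function $\tau$, depending only on $B$ and $\mu$, with the following property. If $g$ and $g'$ depend on the spins in finite sets $J$ and $J'$, then

$$
|\mathrm{Cov}_W(g,g')|\le2\|g\|_\infty\|g'\|_\infty\sum_{j\in J,\,k\in J'}\tau(j-k). \tag{16}
$$

### B. Completion of the proof

By Eq. (11), $R_j$ is a telescoping sum of terms supported on $[j-m,j+m]$, with norms $O(e^{-\mu m})$. Equation (16) thus gives $\sum_k|\mathrm{Cov}_W(R_j,R_k)|\le C$.

Put $\delta_j=R_j-f_j$, and let $D$ be a sum of $\delta_j$ over at most $n$ sites. For $|t|\le1$, the function $\Phi+tD$ satisfies Eq. (5) with constants $(C,\mu/2)$. The variance of $D$ in the correspondingly tilted distribution is therefore at most $Cn$. Integrating twice in $t$ gives

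$$
\mathbb E_We^{tD}\le e^{Cnt^2}. \tag{17}
$$

For $|t|>1$, the same bound follows from $|D|\le Cn$.

Now write

$$
Q(f)-Q(R)={\sum}'K_{j-k}\big[\delta_j(2-R_k)+(2-f_j)\delta_k\big].
$$

Consider the second term and the pairs with $k\ge b$. With $D_n=\delta_b+\dots+\delta_{b+n-1}$, summation by parts gives

$$
\sum_{k\ge b}K_{k-j}\delta_k=\sum_{n\ge1}\big(K_{b-j+n-1}-K_{b-j+n}\big)D_n.
$$

The coefficients are positive, and their sum over $j<b$ is $K_n$. The first term, and the pairs with $k\le a$, are treated in the same way. We obtain

$$
|Q(R)-Q(f)|\le C\sum_{i=1}^4\sum_{n\ge1}K_n|D_{i,n}|, \tag{18}
$$

where each $D_{i,n}$ is a sum of at most $n$ of the $\delta_j$.

The weights $K_n\sqrt n$ are summable. Convexity of the exponential and Eq. (17) give

$$
\mathbb E_We^{|Q(R)-Q(f)|}\le\sup_{i,n}\mathbb E_We^{C|D_{i,n}|/\sqrt n}\le C'.
$$

This bounds $\mathbb E_We^{Q(f)-Q(R)}$ from above, and Jensen's inequality bounds it from below. Together with Eq. (14), it proves the theorem. ∎

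### C. Uniform outcomes

Under a change $\Phi\to\Phi+t\Phi'$ with $\Phi'=\sum_J\Phi'_J$, we have $df_j/dt=\mathbb E_W[R_j\partial_j\Phi']+\mathrm{Cov}_W(R_j,\Phi')$. Equation (16) then gives

$$
\Big|\frac{df_j}{dt}\Big|\le\sum_k\tau'(j-k)\sum_{J\ni k}\|\Phi'_J\|_\infty, \tag{19}
$$

with $\tau'$ summable.

Call a measurement *uniform* if $\Phi=\text{const}+\sum_{J\subset\Lambda}\Phi_J$, where the $\Phi_J$ are translation-covariant terms on intervals, exponentially small in $|J|$. Use Eq. (19) to interpolate between two windows. It shows that $f_j$ tends to a constant $f$ as the distance from $j$ to the ends of $\Lambda$ grows. Equations (11) and (15) give $e^{-B}\le f\le2$.

Letting $\Lambda$ exhaust the line in Eq. (7), we find

$$
\langle Z_aZ_b\rangle_s\asymp r^{-2\Delta_\sigma},\qquad\boxed{\;\Delta_\sigma=\frac{(2-f)^2}{8}\in\Big[0,\frac12\Big).\;} \tag{20}
$$

Equation (19) also shows that $\Delta_\sigma$ is locally Lipschitz in the couplings.

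As a check, take $W=\prod_{j\in\Lambda}(1+tx_j)$ with $|t|<1$. Then $\mathbb EW=\det(1+tG)$, where $G_{jk}=1/[\pi(k-j+\frac12)]$, and

$$
\sum_{j\in\Lambda}f_j=|\Lambda|-2t\frac{d}{dt}\ln\det(1+tG).
$$

The symbol of $G$ is a phase distributed uniformly on $(-\pi/2,\pi/2)$. Hence $|\Lambda|^{-1}\mathrm{Tr}\,G^m\to2\sin(m\pi/2)/(\pi m)$, which gives $f=1-\frac4\pi\arctan t$. Equation (20) becomes

$$
\Delta_\sigma=\frac{2}{\pi^2}\arctan^2\frac{1+t}{1-t}.
$$

This is the known free-fermion exponent [5–7], recovered at every strength.

Now apply the same measurement only outside $[a-1,b+1]$. Then $f_j=1$ on $I$, while $f_k\to f$ deep in the measured region. Equation (7) gives $\langle Z_aZ_b\rangle_s=r^{-(2-f)/4+o(1)}$. The formula of Ref. [12], as used in Ref. [2], depends only on the defect profile between the two spins and would give $r^{-1/4}$. It therefore cannot hold for general profiles, even to first order in $t$.

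## V. Entangled ancillas measured in the $\tilde Z$ basis

Let the ancillas be in the ground state $\psi_{\rm anc}$ of $-\sum_j(\tilde Z_j\tilde Z_{j+1}+h\tilde X_j)$, with any $h>1$, on a ring of at least $2|\Lambda|$ sites. The transverse gates of Ref. [2] are

$$
U_j=e^{iu(X_j-\theta)\tilde O_j},\qquad\theta=2/\pi. \tag{21}
$$

Case I has $\tilde O=\tilde X$ and a $\tilde Z$-basis measurement. Appendix C shows that for $|u|\le u_0(h)$ every outcome is admissible, with common constants.

Appendix C also treats a strong gate, which flips ancilla $j$ exactly when $X_j=-1$. In that case $M(x)=\psi_{\rm anc}(\{s_jx_j\})$, with $x_j$ set to $1$ outside $\Lambda$. Every outcome is again admissible, now with no small parameter.

### A. The uniform outcome

For a uniform outcome, Eq. (20) gives the exponent to all orders in $u$. To extract the leading term, define

$$
m(T)=\frac{\langle s|\prod_{j\in T}\tilde O_j|\psi_{\rm anc}\rangle}{\langle s|\psi_{\rm anc}\rangle},\qquad m_1=m(\{0\}),\qquad V_k=m(\{0,k\})-m_1^2.
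$$

Up to a constant and local terms of order $u^4$,

$$
\Phi=-u^2\Big[(1-m_1^2)\sum_j(x_j-\theta)^2+\sum_{j\ne k}V_{j-k}(x_j-\theta)(x_k-\theta)\Big].
$$

Equation (16) gives $f=1+\mathbb E\,\partial_0\Phi+O(u^4)$. Using $\mathbb Ex_0=\theta$ and $\mathbb E[x_0(x_k-\theta)]=\theta^2/(4k^2-1)$, we obtain

$$
\Delta_\sigma=\frac18+\frac{4u^2}{\pi^2}\Big[1-m_1^2-\sum_{k\ne0}\frac{V_k}{4k^2-1}\Big]+O(u^4). \tag{22}
$$

Reference [2] dropped the coupling $V_k$ as irrelevant. Equation (22) shows that it contributes at the same order as the term retained there.

At $h=1.5$, Eq. (C1) gives $m_1\approx0.448$ and $(V_1,V_2,V_3)\approx(0.172,0.018,0.005)$. Then $\Delta_\sigma\approx\frac18+0.276u^2$. The fit reported in Ref. [2] corresponds to a coefficient of $0.285$, whereas omitting $V_k$ would give $0.324$.

### B. Typical outcomes

Because Eq. (7) holds for every outcome, it also controls Born sampling. Give $(x,s)$ the joint distribution in which $s$ has conditional probability $W_s(x)$. Then $f_j$ is the conditional mean of $R_j$ given $s$.

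Completeness, $\sum_sW_s=1$, implies that $R_j$ and $F_jF_kW_s/W_s$ both have mean one. By Eq. (11), the covariance of $R_j$ and $R_k$ is $O(e^{-\mu|j-k|})$. A sum of $f_j-1$ over $n$ sites therefore has Born mean square at most $Cn$.

Apply the summation by parts leading to Eq. (18) to $Q(f)-Q(1)$. Minkowski's inequality then yields

$$
\sum_sp_s\Big[\ln\big(r^{1/4}\langle Z_aZ_b\rangle_s\big)\Big]^2\le C\qquad\text{for all }r. \tag{23}
$$

Typical outcomes keep $\Delta_\sigma=1/8$, with no logarithmic correction. This agrees with the field-theory expectation for on-site measurements [3]. It holds for any protocol whose outcomes are all admissible with common constants.

## VI. Entangled ancillas measured in the $\tilde X$ basis

Case III has $\tilde O=\tilde Z$ in Eq. (21) and an $\tilde X$-basis measurement. The outcome $s_j\equiv+1$ is admissible for $|u|\le u_0(h)$ (Appendix C). Equations (20) and (22) apply with $m_1=0$ and $V_k=c_{|k|}$, where $c_d$ is given in Eq. (C1). The $u^2$ coefficient therefore depends on the ancilla state, contrary to the leading-order prediction of Ref. [2].

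The same analysis covers the symmetry-resolved ratio introduced in Ref. [2]. With $U=\prod_jU_j$, this ratio equals $\langle UZ_aZ_bU\rangle/\langle U^2\rangle$ in the initial state of both chains.

Take $W(x)=\langle\psi_{\rm anc}|U^2|\psi_{\rm anc}\rangle$ on an infinite ancilla chain. By Appendix C, $\sqrt W$ is admissible for small $u$. Commuting $Z_aZ_b$ past $U$ changes only the gate angles at $a$ and $b$, which multiplies $W$ by a positive factor $e^{O(u)}$. Equation (13), and hence Eq. (20), holds for the ratio. Its exponent begins as

$$
\Delta_\sigma^{\rm sym}=\frac18+\frac{8u^2}{\pi^2}\Big[1-\sum_{k\ne0}\frac{\langle\tilde Z_0\tilde Z_k\rangle_{\rm anc}}{4k^2-1}\Big]+O(u^4). \tag{24}
$$

Reference [2] predicted a shift twice as large as the post-selected one, but observed a smaller enhancement. Equations (22) and (24) account for this. The quantity $c_k$ is the boundary correlator of a half-plane, so Griffiths' inequality gives $c_k\le\langle\tilde Z_0\tilde Z_k\rangle_{\rm anc}$. The leading-order enhancement is thus at most two. At large $h$ it equals $2-1/(3h)+O(h^{-2})$.

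## VII. Discussion and outlook

A short-ranged transverse measurement affects the order-parameter correlator, up to bounded factors, only through the likelihood ratios $f_j$. The exponent is therefore fixed by the statistics of the measurement record, however strong or interacting the measurement is.

The theorem has definite limits. It does not determine the amplitude of the correlator, and its constants are not uniform in the projective limit. For the particular gates in Eq. (21), we verified admissibility only at small $u$, since $M$ can vanish at larger angles. Critical ancillas and general $\tilde X$-basis outcomes are not covered. Neither are measurements of $Z_j$, which require a different argument.

It would be natural to seek an analogue of Eq. (7) for the entanglement entropy. Defect conformal field theory suggests that the effective central charge is also a function of $f$ alone, but we have not proved this.

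## Appendix A: Proof of the block bound

Fix all edges not contained in $A$. The weight becomes a function $W_A$ of the parities of the edges inside $A$. It is obtained from $W$ by fixed flips and by freezing coordinates. It therefore satisfies Eq. (5) with the same constants, and its flip ratios are the $R_j$.

Let $\mathbb E^\circ$ denote the unweighted average over edges inside $A$. On $A$, the distribution $\mathbb E$ is $\mathbb E^\circ$ followed by single-site flips of total rate $O(\ln\ell)$. If $g>0$ and $|\partial_j\ln g|\le C$, the generator $L$ of these flips obeys $|Lg|\le C(\ln\ell)g$. Hence

$$
\mathbb E^\circ g=\ell^{O(1)}\,\mathbb Eg. \tag{A1}
$$

Let $L_\rho=\rho\sum_{j\in A}(F_j-1)$ and $z=e^{-2\rho}$. Since $\langle X_S\rangle$ is the principal minor of $G$ on $S$,

$$
\mathbb E[e^{L_\rho}g]=\sum_xP_z(x)g(x),\qquad P_z(x)=2^{-\ell}\det(1+z\hat xG).
$$

Here $\hat x=\mathrm{diag}(x_j)$ and $G$ is restricted to $A$. We claim that, for fixed $0<z<z'<1$ and uniformly in $x$,

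$$
P_z(x)\le(z'/z)^{\ell/2}e^{o(\ell)}P_{z'}(x). \tag{A2}
$$

*Passing to a ring.* The corresponding matrix for a ring of $\ell$ sites is

$$
G^{\rm r}_{jk}=\frac1{\ell\sin y_{jk}},\qquad y_{jk}=\frac\pi\ell\Big(k-j+\frac12\Big).
$$

It is orthogonal, because it equals $\ell^{-1}\sum_q(-ie^{iq/2})e^{iq(k-j)}$ with $q=(2m-1)\pi/\ell$ and $m=1,\dots,\ell$. The matrix $G$ is a block of a Majorana covariance matrix, so it is a contraction.

The entries of the two matrices differ by at most $C/(\ell-|j-k|)$. Thus $\|G-G^{\rm r}\|_2^2=O(\ln\ell)$, and the trace norm of the difference is $O(\sqrt{\ell\ln\ell})$. Interpolating linearly between them changes $\ln\det(1+z\hat xG)$ by at most $\|G-G^{\rm r}\|_1/(1-z)=o(\ell)$. It suffices to study the orthogonal matrix $\mathcal U=\hat xG^{\rm r}$.

*Spacing of eigenvalues.* Let $E=\mathrm{diag}(e^{2\pi ij/\ell})$ and $\mathcal U'=e^{i\pi/\ell}E^{-1}\mathcal UE$. Then

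$$
(\mathcal U'-\mathcal U)_{jk}=2ix_je^{iy_{jk}}/\ell,
$$

which has rank one.

Two unitaries that differ by rank one have eigenvalue counts differing by at most one on any arc. Indeed, the count on the arc with centre $c$ and half-width $w$ is the number of positive eigenvalues of $\mathrm{Re}(e^{-ic}\mathcal U)-\cos w$. The Hermitian part of a rank-one matrix has at most one eigenvalue of each sign.

The spectrum of $\mathcal U'$ is that of $\mathcal U$ rotated by $\pi/\ell$. Divide the circle into $2\ell$ equal arcs whose endpoints avoid the spectrum. Applying the counting bound to a union of consecutive arcs shows that the counts of $\mathcal U$ on any two of them differ by at most one. There are only $\ell$ eigenvalues, so some arc is empty. Every arc therefore holds at most one eigenvalue.

*Proof of Eq. (A2).* The Poisson kernel $\Pi(\lambda)=\mathrm{Re}\frac{1-z\lambda}{1+z\lambda}$ is positive on the circle. It has mean one and total variation at most $4/(1-z)$. Its sum over the eigenvalues of $\mathcal U$ is thus at most $2\ell+4/(1-z)$, and

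$$
z\frac{d}{dz}\ln\det(1+z\mathcal U)=\frac12\sum_\lambda[1-\Pi(\lambda)]\ge-\frac\ell2-\frac2{1-z}.
$$

Integration gives Eq. (A2).

*Conclusion.* Fix $0<\rho<1$. Use Eq. (12) with $\Theta=0$, then Eq. (A2) with $z'=e^{-2\rho^2}$, and finally $|L_{\rho^2}W_A|\le C\rho^2\ell W_A$:

$$
\begin{aligned}
\mathbb E\big[W_Ae^{\rho\sum_{j\in A}(R_j-1)}\big]&\le e^{C\rho^2\ell}\,\mathbb E[e^{L_\rho}W_A]\\
&\le e^{\rho\ell+C\rho^2\ell+o(\ell)}\,\mathbb E[e^{L_{\rho^2}}W_A]\\
&\le e^{\rho\ell+C'\rho^2\ell+o(\ell)}\,\mathbb EW_A.
\end{aligned}
$$

By Eq. (A1), the same bound holds for $\mathbb E^\circ$. Markov's inequality bounds the probability in Eq. (15) by $\exp[-\rho\delta\ell+C'\rho^2\ell+o(\ell)]$. This tends to zero when $\rho<\delta/C'$.

## Appendix B: Proof of clustering

We use a two-copy swapping argument, in the spirit of disagreement percolation [15], together with the following theorem of Aizenman and Newman [16].

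*Consider translation-invariant independent bond percolation on $\mathbb Z$, with bond probabilities $p_d<1$. If $\limsup_{d\to\infty}d^2p_d<1$, there is no infinite cluster and the mean cluster size is finite.*

### 1. Graphical representation

Let $x|_J$ be $x$ with all spins outside $J$ set to $+1$. For $J=[j,k]$ with $j<k$, put

$$
\Phi_J(x)=\Phi(x|_{[j,k]})-\Phi(x|_{[j+1,k]})-\Phi(x|_{[j,k-1]})+\Phi(x|_{[j+1,k-1]}). \tag{B1}
$$

Also put $\Phi_{\{j\}}(x)=\Phi(x|_{\{j\}})-\Phi(x|_\emptyset)$. Then $\Phi=\text{const}+\sum_{J\subset\Lambda}\Phi_J$, with $|\Phi_J|\le b_J:=Be^{-\mu(|J|-1)}$.

Given the edges, place on each interval $J\subset\Lambda$ an independent Poisson number $n_J$ of *links*, with mean $\Phi_J(x)+b_J\in[0,2b_J]$. A link connects all sites of its interval. The factor $W$ cancels against the Poisson normalizations. The joint weight of the edge numbers $n_{jk}$ and link numbers $n_J$ is proportional to

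$$
\prod_{j<k}\frac{(K_{j-k}/2)^{n_{jk}}}{n_{jk}!}\prod_J\frac{(\Phi_J(x)+b_J)^{n_J}}{n_J!}.
$$

Take two independent copies, with spins $x$ and $\bar x$, and form clusters using the edges and links of both. We show below that the clusters are finite. Exchanging the two copies on all clusters that meet $J$ preserves both the weight and the clusters.

If $J$ is not connected to $J'$, this exchange reverses the sign of $[g(x)-g(\bar x)][g'(x)-g'(\bar x)]$. The mean of that product is $2\,\mathrm{Cov}_W(g,g')$. Hence

$$
|\mathrm{Cov}_W(g,g')|\le2\|g\|_\infty\|g'\|_\infty\Pr[J\leftrightarrow J']. \tag{B2}
$$

### 2. Domination of the edges

Partition the line into blocks of $\ell$ sites. In one copy, let $N$ be the collection of edge counts $N_{AA'}$ between distinct blocks. Let $\bar R_A$ be the average of $R_j$ over $A$.

The collection $N$ does not depend on edges inside a block. By Eq. (15), for small $\delta$ and large $\ell$,

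$$
\mathbb E_W[\bar R_A\bar R_{A'}\,|\,N]\le(2+\delta)^2+2\delta e^{2B}\le5.
$$

For any $g\ge0$, the Poisson size-bias identity gives

$$
\mathbb E_W[N_{AA'}\,g(N)]=\mathbb E_W\Big[g(N+1_{AA'})\sum_{j\in A,\,k\in A'}\frac{K_{j-k}}2\,\frac{F_jF_kW}{W}\Big].
$$

For blocks $d$ apart, Eqs. (2) and (11) bound the right side by $\lambda_d\,\mathbb E_W[g(N+1_{AA'})]$. Every $\lambda_d$ is finite, and

$$
\lambda_d=\frac{5+o(1)}{16d^2}\qquad(d\to\infty).
$$

Conditionally on any finite set of other counts, the law of $N_{AA'}$ thus satisfies $(n+1)P(n+1)\le\lambda_dP(n)$. It is stochastically dominated by a Poisson variable of mean $\lambda_d$. Revealing the counts one at a time dominates all of them by independent Poisson variables. For the two copies together, the mean is $(5/8+o(1))/d^2$.

### 3. Domination of the links

By thinning, the links of both copies are dominated by independent Poisson numbers of mean $4b_J$, independent of the edges. Links crossing exactly one block boundary give independent nearest-neighbour bonds between blocks, each with probability less than one.

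Call a run of $m\ge2$ consecutive block boundaries *occupied* if some link crosses exactly those boundaries. Runs are occupied independently, with probability at most $Ce^{-\mu\ell(m-1)}$. For large $\ell$ this is at most $100^{-m}$.

Toss an extra fair coin at every boundary. Call a boundary *covered* if it shows heads or lies in an occupied run. Condition on the covered or uncovered status of finitely many boundaries other than $i$.

Consider a run of length $m$ containing $i$. If a boundary in the run is prescribed to be uncovered, the run is unoccupied. Otherwise, let $E_0$ be the event that the prescribed statuses outside the run hold. This event is independent of the run's occupation and of the coins inside the run.

The conditioning event then has probability at least $2^{-m}\Pr E_0$. Its intersection with the event that the run is occupied has probability at most $100^{-m}\Pr E_0$. The conditional probability that $i$ is covered is therefore at most

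$$
\frac12+\sum_{m\ge2}m\,50^{-m}<\frac34.
$$

Covered boundaries are thus dominated by independent bonds of probability $3/4$.

Merging each block into a single point, we have dominated the clusters by an independent percolation model with all $p_d<1$ and $\limsup d^2p_d\le5/8$. That model depends only on $B$ and $\mu$. By the Aizenman–Newman theorem, its connection probabilities are summable. Equation (B2) now gives Eq. (16).

## Appendix C: Admissibility of the ancilla protocols

Constants in this appendix depend only on $h>1$.

### 1. Ancilla amplitudes

The free-fermion solution [13] expresses amplitudes relative to a uniform configuration as Pfaffians. In the $\tilde X$ basis the Pfaffian runs over flipped spins, with pair amplitude $c_d$. In the $\tilde Z$ basis it runs over domain walls, with pair amplitude $c'_d$. With $\varepsilon_q=(1+h^2-2h\cos q)^{1/2}$,

$$
c_d=\int_0^\pi\frac{dq}\pi\,\frac{\varepsilon_q-h+\cos q}{\sin q}\sin qd,\qquad c'_d=\int_0^\pi\frac{dq}\pi\,\frac{\varepsilon_q-1+h\cos q}{h\sin q}\sin qd. \tag{C1}
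$$

On a ring these integrals become convergent Riemann sums. For uniform outcomes we take the infinite-ring limit first.

In case I, $m_1=c'_1$ and $V_k=c'_{k+1}c'_{k-1}-(c'_k)^2$ for $k\ge1$, with $c'_0:=1$. Expanding $\varepsilon_q$ in its binomial series at $h=1.5$ gives $c'_1,\dots,c'_4\approx0.448,\,0.373,\,0.350,\,0.341$.

The function multiplying $\sin qd$ in $c_d$ equals $\sin q/(\varepsilon_q+h-\cos q)$, which is periodic and analytic near the real axis. Hence $|c_d|\le Ce^{-2\mu d}$ for some $\mu>0$. On a ring this holds uniformly for $d$ up to half the circumference.

### 2. Arbitrary $\tilde Z$-basis configurations

By the Trotter formula, the distribution proportional to $\psi_{\rm anc}(s)$ is a limit of boundary marginals of zero-field classical ferromagnets. Its two-point function is $c_{|j-k|}$.

Ding, Song and Sun [17, Corollary 1.3] proved the following. In a finite ferromagnet with arbitrary fields, including infinite ones, the covariance of two spins is at most their zero-field correlation. The covariance is also nonnegative, by the FKG inequality.

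Let $p_{\pm\pm}$ be the law of $(s_j,s_k)$ given all other boundary spins. Then

$$
0\le4(p_{++}p_{--}-p_{+-}p_{-+})\le c_{|j-k|}. \tag{C2}
$$

The lower bound makes the single-flip ratios of $\psi_{\rm anc}$ monotone in the other spins. They therefore lie in $[c'_1,1/c'_1]$. The eigenvalue equation at the all-up configuration shows that the energy per site is $-1-hc'_1$. This is at most $-h$ by the variational principle, so $c'_1\ge1-1/h$.

All four probabilities in Eq. (C2) are thus bounded below. We conclude that

$$
|\partial_j\ln\psi_{\rm anc}|\le C,\qquad|\partial_j\partial_k\ln\psi_{\rm anc}|\le Ce^{-2\mu|j-k|}\qquad(j\ne k\in\Lambda). \tag{C3}
$$

This proves admissibility of the controlled-flip protocol for every outcome. For its uniform outcome, Eq. (B1) supplies the translation-covariant decomposition.

### 3. Small-angle gates

With $\vartheta_j=u(x_j-\theta)$,

$$
M\propto\prod_j\cos\vartheta_j\sum_{T\subset\Lambda}m(T)\prod_{j\in T}i\tan\vartheta_j. \tag{C4}
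$$

We first show that

$$
m(T)=\sum_{T=T_1\cup\dots\cup T_n}\prod_i\beta(T_i),\qquad|\beta(T)|\le C^{|T|}e^{-\mu\,\mathrm{diam}\,T}. \tag{C5}
$$

The sum runs over all ways of cutting the ordered set $T$ into consecutive groups.

*Case I.* Apply the decomposition (B1) to $\ln m(T)$ and use Eq. (C3). This gives

$$
m(T)=\prod_{j\in T}m(\{j\})\prod_{j<k\in T}(1+t_{jk}).
$$

Here $t_{jk}$ depends only on $T\cap[j,k]$, and $|t_{jk}|\le Ce^{-2\mu|j-k|}$. Expand the second product over sets of pairs, and cut $T$ at every gap that no chosen pair spans. Within a group, the lengths of the chosen pairs add up to at least its diameter. Extracting $e^{-\mu\,\mathrm{diam}\,T}$ leaves at most $\prod_{j<k\in T}(1+Ce^{-\mu|j-k|})\le C^{|T|}$.

*Case III.* Here $m(T)$ is a Pfaffian of the $c_d$. The same grouping applies to its pairings, because the crossing sign factorizes over groups.

*Symmetry-resolved ratio.* Here $W$ has the form (C4), with doubled angles and $m(T)=\langle\prod_{j\in T}\tilde Z_j\rangle_{\rm anc}$. Reflection positivity about a site gives

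$$
m(T)=\langle\Omega|\sigma\mathcal T^{j_2-j_1}\sigma\cdots\sigma|\Omega\rangle.
$$

The transfer operator $\mathcal T$ is a self-adjoint contraction fixing $\Omega$, and $\|\sigma\|\le1$. Local observables in a gapped ground state cluster exponentially at a common rate [18]. The spectral theorem then gives $\|\mathcal T-P\|<1$, where $P=|\Omega\rangle\langle\Omega|$. Inserting $\mathcal T^d=P+(\mathcal T-P)^d$ yields Eq. (C5), after decreasing $\mu$ if necessary.

By Eq. (C5), the sum in Eq. (C4) is the partition function of a gas of disjoint intervals. The weight $w_J$ depends only on the spins in $J$, and

$$
|w_J|\le C|u|(1+C|u|)^{|J|}e^{-\mu(|J|-1)}.
$$

The Kotecký–Preiss theorem [19] applies to such a gas. Suppose that nonnegative functions $a$ and $d$ satisfy $\sum_{J'\cap J\ne\emptyset}|w_{J'}|e^{a(J')+d(J')}\le a(J)$ for every $J$. Then the logarithm of the partition function is a convergent sum over clusters. The clusters meeting $J$, each weighted by $e^{\sum d}$, contribute at most $a(J)$ in absolute value.

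For small complex $u$, take $a(J)=C'|u||J|$ and $d(J)=\mu|J|/2$. Grouping clusters by their support gives

$$
\ln M=\text{const}+\sum_{J\subset\Lambda}v_J(x),\qquad\|v_J\|_\infty\le C|u|e^{-\mu|J|/2},
$$

with each $v_J$ analytic in $u$. For small real $u$, all three conditions in Eq. (5) follow.

For uniform outcomes the $v_J$ are translation covariant, and their real parts are even in $u$ because $m(T)$ is real. For the symmetry-resolved ratio, only sets $T$ of even size contribute, so $W$ is real and positive. These are the remaining properties used in Secs. V and VI.
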